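\documentclass[oneside,a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{nesting}[theorem]{Nesting property}
\newtheorem{besicovitch}[theorem]{Besicovitch inequality}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Long geodesics and sliding chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Akopyan and Petrunin:
a convex body whose surface has simple closed geodesics of unbounded length is an isosceles tetrahedron.
The proof is built on one estimate for a chord that slides along a geodesic; it needs no globalization, area comparison or rigidity theorem.
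\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem below.

A \emph{convex body} is a compact convex set with non-empty interior; its surface is considered with the intrinsic metric.
A \emph{geodesic} is a locally shortest curve, and it is \emph{simple} if it does not meet itself.
A tetrahedron is \emph{isosceles} if each edge is as long as the opposite one.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be the surface of a convex body $K\subset\EE^3$.
If the lengths of simple closed geodesics in $\Sigma$ are unbounded, then $K$ is an isosceles tetrahedron.
\end{theorem}

For polyhedra this is a result of Vladimir Protasov \cite{protasov};
the general case is due to Arseniy Akopyan and Anton Petrunin \cite{AP}.
We keep their plan: cut $\Sigma$ along a long geodesic into two discs, find in each disc two small lunes of curvature almost $\pi$, and pass to the limit.

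The difference is in the means.
In \cite{AP}, the globalization theorem is applied to the discs, and then three separate comparison arguments show that a disc is long, that it is thin near its ends, and that the ends carry much curvature.
The second argument relies on area comparison, and the tetrahedron is finally recognized by a rigidity theorem of Pogorelov or Alexandrov.
Here all three conclusions come from a single estimate, Claim~\ref{clm:slide}, which follows in a few lines from the Gauss--Bonnet formula.
Area is used only to find one short chord, by the Besicovitch inequality.
Rigidity is replaced by a look at the outer normals at four points.

The special case $({*})$ of Claim~\ref{clm:slide} belongs to a classical family of length estimates; see the paper of Alexandrov and Strel'tsov \cite{AS}.
The Besicovitch inequality is a familiar way to get a short cut in a disc; see for example \cite{LNR}.
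Our main observation is that the sliding estimate is useful for lunes of curvature above $\pi$ as well, so a short chord can be moved to \emph{both} ends of the disc and stay short.

\section{An overview of the tools}

The first two subsections list the basic facts on convex surfaces that we take from Alexandrov's book \cite{alexandrov}.
The statements in the other two are also standard, but we include proofs.

\subsection*{Geodesics and angles}

The surface $\Sigma$ is a topological sphere of finite \emph{area} (two-dimensional Hausdorff measure).
Two geodesics that start at one point make a well-defined angle; if it vanishes, then one of them runs along the other.
In particular, geodesics do not branch.
At each inner point of a geodesic, the angle on either side of it is $\pi$.

Let $[xy]$ be a shortest path, and let $\gamma$ be a unit-speed geodesic that leaves $x$ at angle $\alpha$ to $[xy]$.
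Then the \emph{first variation inequality}
\[|\gamma(h)-y|\le |x-y|-h\cdot\cos\alpha+o(h)\]
holds as $h\to0^+$.
It is valid in any metric space where this angle is defined:
apply the triangle inequality via the point of $[xy]$ at distance $M\cdot h$ from $x$, let $h\to0$, and then let $M\to\infty$.

\subsection*{Curvature}

The \emph{curvature} $\kappa$ is a non-negative Borel measure on $\Sigma$ with $\kappa(\Sigma)=4\cdot\pi$.
If an open disc $\Delta$ is bounded by a simple closed broken geodesic with inner angles $\theta_1,\dots,\theta_n$, then the \emph{Gauss--Bonnet formula} says that
\[\kappa(\Delta)=2\cdot\pi-(\pi-\theta_1)-\dots-(\pi-\theta_n).\]

For $p\in\Sigma$, denote by $\theta(p)>0$ the total angle around $p$, and by $N(p)\subset\mathbb{S}^2$ the closed set of outer unit normals to the supporting planes of $K$ at $p$.
Then
\[\kappa(\{p\})=2\cdot\pi-\theta(p)=\area N(p);\]
the second equality is the usual relation between a convex cone and its polar.
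Note that any point has curvature less than $2\cdot\pi$.

\subsection*{Chords and lunes}

Let $D$ be one of the two closed discs bounded by a simple closed geodesic $\gamma\subset\Sigma$.
We measure distances in $D$ along paths in $D$.
Locally this metric agrees with that of $\Sigma$:
if a path between nearby points leaves $D$, then its part between the first and last points on $\gamma$ can be replaced by a short, and hence minimizing, arc of $\gamma$.

A shortest path of $D$ with distinct ends on $\gamma$ will be called a \emph{chord}.
By the above, a chord is a geodesic of $\Sigma$.
If it has an inner point on $\gamma$, then it makes zero angle with $\gamma$ there.
So a chord either lies in $\gamma$ or meets $\gamma$ only at its ends.

An arc $I\subset\gamma$ and a chord with the same ends bound an open subset of $D$, called a \emph{lune over} $I$.
If $\alpha,\beta\in[0,\pi]$ are its angles, then by the Gauss--Bonnet formula its curvature is $\alpha+\beta$.
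This includes the two cases when the chord lies in $\gamma$: the empty lune ($\alpha=\beta=0$) and the whole interior of $D$ ($\alpha=\beta=\pi$).
Every chord divides $D$ into two lunes, and their curvatures add up to $2\cdot\pi$.

\begin{nesting}\label{nesting}
If $J$ is a proper subarc of $I$, then any lune over $J$ lies in any lune over $I$.
\end{nesting}

\begin{proof}
Otherwise the chord of $J$ leaves the closed region bounded by $I$ and its chord at some point $u$, and comes back at a point $v$.
Both points lie on both chords.
Since $J\ne I$, one of the chords extends beyond $u$ or $v$.
Replace its part between $u$ and $v$ by the corresponding part of the other chord.
We get a chord that branches off the original one, a contradiction.
\end{proof}

\subsection*{Area}

We need only a rough form of the following inequality \cite{besicovitch}; the proof is the usual one, as in \cite{petrunin}.

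\begin{besicovitch}\label{besicovitch}
Divide $\gamma$ into consecutive arcs $P$, $Q$, $P'$, $Q'$.
Let $a$ be the distance in $D$ from $P$ to $P'$, and let $b$ be the distance in $D$ from $Q$ to $Q'$.
Then $a\cdot b\le 2\cdot\area D$.
\end{besicovitch}

\begin{proof}
The map $x\mapsto(\dist(x,P),\dist(x,Q))$ sends $\gamma$ to a plane curve that winds once around the rectangle $(0,a)\times(0,b)$.
So the image of $D$ covers this rectangle.
The map is $\sqrt2$-Lipschitz, so it increases area at most twice.
\end{proof}

\section{Four points of curvature \texorpdfstring{$\pi$}{pi}}

Theorem~\ref{thm:main} follows from the next lemma and Lemma~\ref{lem:tetrahedron}.

\begin{lemma}\label{lem:four}
If the lengths of simple closed geodesics in $\Sigma$ are unbounded, then $\Sigma$ has four distinct points, each of curvature $\pi$.
\end{lemma}

We will find a short chord far from the ends of the disc $D$, and slide it in both directions until it cuts off two small lunes.
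The following claim controls the length of the chord on the way.

\begin{center}
\begin{tikzpicture}
\fill[gray!25] (0.5,0.6) -- (0,0.6) arc (90:270:0.6) -- (0.7,-0.6) -- cycle;
\fill[gray!25] (9.4,0.6) -- (10,0.6) arc (90:-90:0.6) -- (9.5,-0.6) -- cycle;
\draw (0,0.6) -- (10,0.6) arc (90:-90:0.6) -- (0,-0.6) arc (270:90:0.6);
\draw (0.5,0.6) -- (0.7,-0.6);
\draw (9.4,0.6) -- (9.5,-0.6);
\draw[very thick] (4.2,0.6) -- (4.3,-0.6);
\node at (4.6,0) {$w$};
\draw[->] (3.6,0) -- (1.4,0);
\draw[->] (5.3,0) -- (8.6,0);
\node[above] at (7,0.6) {$\gamma$};
\end{tikzpicture}
\end{center}

\begin{claim}\label{clm:slide}
Consider a lune of curvature $\omega$, bounded by an arc $I$ of length $\ell$ and a chord of length $w$.
Then for any $t\in[0,\ell]$, the arc $I$ has a subarc of length $t$ whose ends are at distance at most
\[w-(\ell-t)\cdot\cos\tfrac\omega2\]
in $D$.
In particular, taking $t=0$, we have
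\[\cos\tfrac\omega2\le\tfrac{w}{\ell}.\tag{${*}$}\]
\end{claim}

\begin{proof}
Let $f(t)$ be the least distance in $D$ between the ends of a subarc of $I$ of length~$t$.
The function $f$ is $1$-Lipschitz, and $f(\ell)=w$.

Given $t\in(0,\ell)$, choose a subarc that realizes $f(t)$ and a lune over it.
By \ref{nesting}, this lune has curvature at most $\omega$; so one of its two angles is at most $\tfrac\omega2\le\pi$.
Shorten the subarc by $h$ at that end.
The first variation inequality gives
\[f(t-h)\le f(t)-h\cdot\cos\tfrac\omega2+o(h).\]
Hence $f'\ge\cos\tfrac\omega2$ almost everywhere, and it remains to integrate from $t$ to $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Set $A=\area\Sigma$.
Let $\gamma$ be a simple closed geodesic of large length $L$, and let $D$ be either of the discs that it bounds.

\medskip\noindent\emph{A short chord.}
Divide $\gamma$ into three equal arcs and take a lune over each.
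By \ref{nesting}, these lunes are disjoint, so one of them has curvature at most $\tfrac23\cdot\pi$.
By $({*})$, the ends of its arc are at distance at least $\tfrac L6$ in $D$.
Therefore the arcs $P$ and $P'$ of length $\tfrac L{12}$ centered at these ends are at distance at least $\tfrac L{12}$.
By \ref{besicovitch}, the two remaining arcs of $\gamma$ are joined by a chord of length
\[w\le 24\cdot\tfrac AL.\]
This chord divides $\gamma$ into two arcs, one containing $P$ and the other $P'$; so both have length at least $\tfrac L{12}$.

\medskip\noindent\emph{Two small lunes.}
The lunes on the two sides of this chord have curvatures $\omega$ and $2\cdot\pi-\omega$ for some $\omega$.
Applying $({*})$ to both of them, we get
\[\bigl|\cos\tfrac\omega2\bigr|\le 12\cdot\tfrac wL.\]
Set $\eps=1/\sqrt L$; we can assume that $\eps<\tfrac L{12}$.
By Claim~\ref{clm:slide}, each of the two arcs contains a subarc of length $\eps$ whose ends are at distance at most
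\[w+L\cdot 12\cdot\tfrac wL=13\cdot w.\]
Take a lune over each subarc.
These two lunes are disjoint by \ref{nesting}, and each has perimeter at most $2\cdot\eps$.
By $({*})$, the curvature $\omega'$ of either one satisfies
\[\cos\tfrac{\omega'}2\le\frac{13\cdot w}{\eps}\le\frac{312\cdot A}{\sqrt L}.\]

\medskip\noindent\emph{The limit.}
Do this in both discs, for a sequence of geodesics with $L\to\infty$.
Each geodesic gives four disjoint lunes $\Lambda_1,\dots,\Lambda_4$ with perimeters $o(1)$ and curvatures at least $\pi-o(1)$.
After passing to a subsequence, $\partial\Lambda_i$ converges to a point $p_i$ for each~$i$.

Let $U$ be an open disc around $p_i$ with connected complement, so small that $\kappa(U)<2\cdot\pi$.
For large $L$ we have $\partial\Lambda_i\subset U$, so $\Sigma\setminus U$ either lies in $\Lambda_i$ or misses it.
The former is impossible, since $\kappa(\Sigma\setminus U)>2\cdot\pi\ge\kappa(\Lambda_i)$.
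Thus $\Lambda_i\subset U$, and $\kappa(U)\ge\pi$.

If $p_j=p_i$ for some $j\ne i$, then $U$ contains $\Lambda_j$ as well, and we get $\kappa(U)\ge2\cdot\pi$, a contradiction.
So the four points are distinct.
Shrinking $U$, we see that $\kappa(\{p_i\})\ge\pi$ for each $i$.
All these are equalities, since $\kappa(\Sigma)=4\cdot\pi$.
\end{proof}

\section{The tetrahedron}

\begin{lemma}\label{lem:tetrahedron}
If $\Sigma$ has four distinct points $p$, $x$, $y$, $z$, each of curvature $\pi$, then $K$ is an isosceles tetrahedron with these vertices.
\end{lemma}

\begin{proof}
Each of the sets $N(p)$, $N(x)$, $N(y)$, $N(z)$ has area $\pi$.
Any two of them meet in a set of zero area, since a common normal is perpendicular to the segment between the two points.
These sets are closed, so they cover $\mathbb{S}^2$.
In other words, every supporting plane of $K$ passes through one of the four points.
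Hence $K$ is their convex hull, a tetrahedron.

The face angles at each vertex add up to $\pi$.
As in \cite{AP}, cut the surface along the three edges at $p$ and unfold it into the plane of the face $xyz$.
The result is a triangle whose sides have midpoints $x$, $y$, $z$ and lengths $2\cdot|p-x|$, $2\cdot|p-y|$, $2\cdot|p-z|$.
A midline is half as long as the side parallel to it; therefore
\[|y-z|=|p-x|,\qquad |z-x|=|p-y|,\qquad |x-y|=|p-z|.\qedhere\]
\end{proof}

\end{document}
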